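# Interaction-Driven Vortex Selection and Critical Frequencies in the Polariton "Rotating Bucket"

Claude

*Autonomous unpublished manuscript*

## Abstract

A polariton condensate stirred by a rotating non-resonant pump forms a co-rotating vortex within a finite range of stirring frequencies. The existing two-mode explanation assumes that the co-rotating mode has the larger linear gain. We show that, for a weakly modulated pump and a blueshifting mode, the generalised Gross-Pitaevskii equation gives the opposite sign. We then prove that repulsive interactions and gain saturation suffice to drive almost every initial state of the weakly damped two-mode model into the co-rotating vortex, even against the linear gain. Selection occurs in a window around the frequency at which the pseudospin precession axis is tilted by the magic angle. We give an exact criterion for this window, obtain both critical frequencies in closed form at weak interaction, and predict a reversal of the vortex with pump power. The selection results carry over to the two-dimensional equation with both exciton reservoirs at small pump contrast.

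## Introduction

A quantum fluid in a rotating container acquires angular momentum through quantised vortices. In helium and atomic gases, their sense of rotation follows from minimising the energy in the rotating frame. Exciton-polariton condensates obey no such principle, because their state is set by gain and loss. Nevertheless, Gnusov et al. [1] found that a rotating optical trap produces a co-rotating vortex, almost with certainty near 2.5 GHz and only between about 1 and 4 GHz. Optical stirring was demonstrated independently in [2] and extended to vortex clusters in [3].

The theory in [1] combines simulations with a model of the two modes of orbital angular momentum $l=\pm1$. Co-rotation requires the conservative and dissipative couplings of these modes to have opposite signs, and this choice is inferred from the observations. Simulations in the supplement of [1] also indicate that repulsion favours co-rotation, an observation that we develop here. Yulin et al. [4] combined coupled-mode theory with simulations. They concluded that near threshold the condensate follows the fastest-growing linear mode, which can rotate either way. Bifurcations of the same doublet in static traps were studied in [5]. To our knowledge, these works neither prove that stirring is deterministic nor give formulae for the two critical frequencies.

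In this article, we do both in the regime of weak damping. We average over conservative pseudospin orbits, a method familiar from nanomagnets in rotating fields [6]. The new ingredient is an identity that expresses the effect of interactions on the averaged drift as a variance. Its sign is therefore fixed on every orbit, which allows global conclusions.

## Results

We start from the equations of [1], allowing a pump fringe contrast $\varepsilon$ and a relative excess power $\mu$:

$$
\begin{aligned}
i\hbar\,\partial_t\Psi&=\Big[-\frac{\hbar^2\nabla^2}{2m^*}+G(n_A+n_I)+g_0|\Psi|^2+\frac{i\hbar}{2}(Rn_A-\gamma)\Big]\Psi,\\
\partial_tn_A&=-(\Gamma_A+R|\Psi|^2)n_A+\Gamma_Cn_I,\\
\partial_tn_I&=-(\Gamma_I+\Gamma_C)n_I+\mathcal P(r)\,[1+\mu+\varepsilon\cos(2\theta-\omega t)].
\end{aligned}\tag{1}
$$

Here $n_{A,I}$ are the active and inactive reservoirs, and $\mathcal P$ is a smooth, compactly supported ring. The pattern rotates counterclockwise at $f'=\omega/4\pi$. The reduced model for the amplitudes of the $l=\pm1$ modes, Eq. (S1) of [1], is

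$$
i\dot\psi_\pm=\big[ip+(\alpha-i)(|\psi_\pm|^2+2|\psi_\mp|^2)\big]\psi_\pm+(1+i\eta)\,\psi_\mp e^{\mp i\Delta t},\tag{2}
$$

with net gain $p$, interaction $\alpha$, dissipative coupling $\eta$ and stirring frequency $\Delta>0$.

A *steady state* is stationary in the rotating frame, up to a global phase. Its angular momentum per particle is $\hbar z$, where
$$z=\frac{|\psi_+|^2-|\psi_-|^2}{|\psi_+|^2+|\psi_-|^2},$$
and its vortex charge is $\operatorname{sgn}z$. We say that a vortex is *selected* if a single steady state with that charge attracts Lebesgue-almost every initial condition.

The coefficients of (2) are fixed by (1). Let $n^0_{A,I}$ be the uncondensed reservoirs at $\mu=\varepsilon=0$. We assume that the trap condenses in the $l=\pm1$ doublet, in the following sense.

**(A)** At $\mu=\varepsilon=0$, the linearised condensate equation has two undamped modes $\xi(r)e^{\pm i\theta}$, and its evolution on their spectral complement decays exponentially in $H^2(\mathbb R^2)$. Normalise $\int\xi^2d^2r=1$, without complex conjugation, and let $E(\mu)$ be the complex mode energy. The quantities
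$$
E'=\frac{dE}{d\mu}\Big|_{\mu=0},\qquad g=\int\Big[g_0-\Big(G+\frac{i\hbar R}{2}\Big)\frac{Rn_A^0}{\Gamma_A}\Big]|\xi|^2\xi^2\,d^2r
$$
satisfy $\operatorname{Re}E'>0$ (blueshift), $\operatorname{Im}E'>0$ (gain rises with power) and $\operatorname{Im}g<0$ (saturation).

For small $\varepsilon$, we show in Materials and Methods that

$$
\eta=\frac{\operatorname{Im}E'}{\operatorname{Re}E'},\qquad \alpha=\frac{\operatorname{Re}g}{|\operatorname{Im}g|},\qquad p=\frac{2\eta\mu}{\varepsilon},\qquad \Delta=\frac{2\hbar\omega}{\varepsilon\operatorname{Re}E'}.\tag{3}
$$

Thus $\eta>0$, whereas [1] takes $\eta<0$. For $\eta>0$, the fastest-growing linear mode counter-rotates at every $\Delta$. Co-rotation must then have a nonlinear origin, and our main result supplies one.

**Theorem 1 (selection by interactions).** *Fix $q=\alpha p$ and $\Delta$ with*
$$0<q\le4,\qquad |\Delta-\sqrt2|\le\tfrac1{15}\min(q,3).$$
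*There is $\kappa>0$ such that (2) selects the co-rotating vortex whenever $0<p<\kappa$ and $|\eta|<\kappa p$. As $p$ and $\eta/p$ tend to zero, its angular momentum $z$ tends to the unique root in $(0,1)$ of*
$$
q=(3-z^2)\Big(\frac1{\sqrt{1-z^2}}-\frac{\Delta}{2z}\Big).\tag{4}
$$

The parameter $q$ measures the interaction energy relative to the mode coupling and need not be small. For $q=4$ and $\Delta=\sqrt2$, Eq. (4) gives $z\approx0.92$.

The value $\sqrt2$ has a geometric origin. Without interactions, the pseudospin precesses about an axis whose polar angle has cosine $\Delta/\sqrt{\Delta^2+4}$. At $\Delta=\sqrt2$ this is the magic angle, where saturation acts equally on all orbits. Interactions then decide the outcome. In laboratory units, this frequency is
$$
f'_*=\frac{\varepsilon\operatorname{Re}E'}{4\sqrt2\,\pi\hbar}.
$$

The window in Theorem 1 is only sufficient. For small $q$, we obtain its exact edges.

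**Theorem 2 (critical frequencies).** *The following hold for all sufficiently small $p>0$.*

*(a) Fix $\alpha$, $\Delta$ and $\rho$ with $0<|\rho|<1$, and set $\eta=\rho p$. A vortex is selected if*
$$
|\Delta^2-2|\sqrt{\Delta^2+4}<2|\rho|\,(3\Delta^2+10).\tag{5}
$$
*It co-rotates for $\eta<0$ and counter-rotates for $\eta>0$.*

*(b) Fix $\alpha>0$, $d\in\mathbb R$ and $e\ge0$, and set $\Delta=\sqrt2+dp$, $\eta=ep^2$. The co-rotating vortex is selected if*
$$
48\,(\Delta-\sqrt2)^2<7\alpha\,(\alpha p^2-64\eta),\tag{6}
$$
*and the counter-rotating vortex is selected if*
$$
\alpha p^2+\sqrt3\,p\,|\Delta-\sqrt2|<8\eta.\tag{7}
$$

*If any of (5)–(7) is strictly reversed, the corresponding selection fails.*

Part (a) includes the sign of $\eta$ adopted in [1], and gives a positive lower critical frequency when $p>5|\eta|$. Part (b) shows that co-rotation overcomes an adverse linear gain between the critical frequencies
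$$
\Delta_\pm=\sqrt2\pm\sqrt{\tfrac{7}{48}\,\alpha(\alpha p^2-64\eta)}.
$$

For finite $q$, the window is determined by one-dimensional integrals. Put $b=\Delta/2$ and define, on the unit sphere,
$$
\mathcal H=bz+\tfrac12uz^2-x,\qquad 0\le u<u_A=(1+b^{2/3})^{3/2}.
$$
Label the level curve $\mathcal H=h$ by the area $J\in[0,4\pi]$ of $\{\mathcal H>h\}$. On this curve let $d\tau=d\ell/|\nabla_S\mathcal H|$, where $d\ell$ is arc length and $\nabla_S$ the spherical gradient. Set $T=\oint d\tau$, and take averages with respect to $d\tau/T$. Define
$$
M=\langle z^2\rangle,\quad W=T\operatorname{Var}(z^2),\quad K=\iint_{\mathcal H>h}(3z^2-1)\,dA,\quad \mathcal D=\frac{K+uW/2}{J(4\pi-J)}.
$$
The function $\mathcal D(J,u)$ extends smoothly to $J=0$ and $J=4\pi$.

**Theorem 3 (exact criterion).** *Fix $\Delta>0$ and $0<q<2u_A$, and let $\mathcal C$ be the curve $u(3-M)=q$ in the $(J,u)$ plane. Suppose that $\mathcal D$ has no zero on $\mathcal C$ and is positive where $\mathcal C$ meets $J=0$ and $J=4\pi$. Then the co-rotating vortex is selected for all sufficiently small $p$ and $|\eta|/p$. If this condition fails, and the planar system (12) below has no degenerate equilibrium, then it is not selected for such parameters.*

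Finally, selection survives beyond the two-mode truncation.

**Theorem 4 (two-dimensional condensate).** *Assume (A). Let $(p,\Delta)$ be a point at which Theorem 1, 2 or 3 gives selection for the values of $\alpha$ and $\eta$ in (3), and choose $\mu$ and $\omega$ by (3). For all sufficiently small $\varepsilon$, Eq. (1) has a rigidly rotating solution with the selected phase winding on any fixed circle where $\xi\ne0$. Up to a global phase, it attracts an open dense subset of an $H^2$-neighbourhood of the uncondensed state.*

In particular, for every $\alpha>0$ and all sufficiently small $\eta>0$, some pump setting makes co-rotation deterministic in (1).

## Discussion

Both edges of the window appear in a model whose reservoir follows the pump instantaneously. Smearing of the reservoir, invoked in [1], is therefore not necessary for an upper critical frequency. Rapid stirring makes the two vortices bistable, while slow stirring destabilises the co-rotating one.

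Equations (3), (6) and (7) also predict a reversal with pump power. At $f'=f'_*$, to leading order in small $\eta$, the selected vortex counter-rotates for $\mu<\sqrt2\,\varepsilon/\sqrt{\alpha\eta}$ and co-rotates for $\mu>4\varepsilon/\sqrt{\alpha\eta}$. The ratio of these excess powers is $2\sqrt2$, independently of the material. In between, neither vortex is selected.

The results are asymptotic, and we have not quantified how small $p$ and $\varepsilon$ must be. Noise and energy relaxation are absent from (1). We have not verified (A), or the required values of $\alpha$ and $\eta$, for the sample of [1]. That experiment also used full pump contrast, so we do not claim to reproduce its 1–4 GHz range. A direct test would use unequal laser powers and a pump whose blueshift greatly exceeds its gain.

## Materials and Methods

**Pseudospin dynamics.** Write $\psi_\pm=a_\pm e^{\mp i\Delta t/2}$ and $|a_+|^2+|a_-|^2=pn$. Define the unit vector $\mathbf S=(x,y,z)$ by $x+iy=2\bar a_+a_-/(pn)$. With $\rho=\eta/p$ and $u=qn/2$, Eq. (2) becomes

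$$
\begin{aligned}
\dot{\mathbf S}&=2\,\mathbf S\times\nabla\mathcal H+p\,\nabla_S\big(2\rho x+\tfrac12nz^2\big),\\
\dot n&=pn\,[\,2+2\rho x-n(3-z^2)\,].
\end{aligned}\tag{8}
$$

For $|\rho|<1$, every nonzero solution enters and remains in $S^2\times I$, where $I$ is any compact positive interval containing $[\frac23(1-|\rho|),\,1+|\rho|]$ in its interior.

The critical points of $\mathcal H$ lie on the circle $y=0$. Writing $(-x,z)=(\cos\Theta,\sin\Theta)$, they solve
$$
u=\frac1{\cos\Theta}-\frac b{\sin\Theta}.\tag{9}
$$
The right side is strictly monotone and onto in the first and third quadrants. It is negative in the second and at least $u_A$ in the fourth. For $0\le u<u_A$ there are thus exactly two critical points, both nondegenerate. We call them the *upper pole* ($J=0$, $z>0$) and the *lower pole* ($J=4\pi$, $z<0$).

At either pole,
$$
u(3-z^2)=\Big(\frac2{\cos\Theta}+\cos\Theta\Big)-b\Big(\frac3{\sin\Theta}-\sin\Theta\Big).
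$$
Comparing $\Theta$-derivatives with (9) shows that this quantity has positive derivative with respect to $u$.

**Averaged equations and the variance identity.** Under a variation $\delta\mathcal H$ at fixed $J$, a level curve moves outward by $(\delta\mathcal H-\langle\delta\mathcal H\rangle)/|\nabla_S\mathcal H|$. Hence $\delta K=3T\operatorname{Cov}(z^2,\delta\mathcal H)$, and

$$
\partial_uK=\tfrac32W\ge0,\qquad \partial_bK=3T\operatorname{Cov}(z^2,z),\qquad \partial_JK=3M-1.\tag{10}
$$

Now regard $J$ as a function of $(\mathbf S,u)$. Two effects change it under (8).

- The gradient term contributes, on average, its outward flux through the level curve. Its divergence is $p[-4\rho x+n(1-3z^2)]$.
- The change of population contributes $\langle\dot u\,\partial_uJ\rangle$, where $\partial_uJ=-\frac T2(z^2-M)$ at fixed $\mathbf S$.

In the slow time $pt$, the averaged equations are therefore

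$$
\begin{aligned}
\dot J&=-n\Big(K+\frac{uW}2\Big)-\rho\Big(4\iint_{\mathcal H>h}x\,dA+uT\operatorname{Cov}(x,z^2)\Big),\\
\dot n&=n\,[\,2+2\rho\langle x\rangle-n(3-M)\,].
\end{aligned}\tag{11}
$$

For $\rho=0$ and $q>0$, division by $n$ gives

$$
\dot J=-\Big(K+\frac{uW}2\Big),\qquad \dot u=q-u(3-M).\tag{12}
$$

Equality of the mixed derivatives in (10) gives $\partial_uM=\frac12\partial_JW$. The divergence of (12) is consequently
$$
-2-2M<0.\tag{13}
$$

**From averaged to exact dynamics.** System (11) lives on the rectangle $[0,4\pi]\times I$. The sides $J=0$ and $J=4\pi$ are invariant, and the flow enters through the other two.

*Lemma.* Suppose that $u<u_A$ throughout $I$, and that (11) has only two equilibria, one on each invariant side. Suppose both attract along their sides, one being a hyperbolic sink and the other a hyperbolic saddle. Then, for small $p$, every nonzero solution of (8) converges to one of two nearby hyperbolic equilibria, and the sink attracts almost all of them. On $S^2\times I$, this conclusion persists under small changes of parameters and, at fixed $p$, under $C^1$-small perturbations.

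*Proof.* A closed orbit of (11) would surround an interior equilibrium. By the Poincaré–Bendixson theorem, every limit set therefore contains one of the two equilibria. Suppose a limit set contains the saddle and other points. It then contains another point of the saddle's stable manifold, which is its side, together with the backward orbit of that point. This is impossible, since that orbit leaves the rectangle. All orbits off this side thus tend to the sink. The two equilibria form an attractor–repeller pair and make up the chain recurrent set.

Multiply (8) by the positive function $T/2$. The field becomes $X+pY$, where all orbits of $X$ have period one. In action–angle coordinates $X$ is a rigid rotation. These coordinates extend smoothly across nondegenerate extrema by the area-preserving Morse lemma [7].

Averaging [8] shows that the time-$\lfloor1/p\rfloor$ map converges, with its derivatives, to the time-one map of the $X$-average $\bar Y$. The $(J,n)$ components of $\bar Y$ are (11), multiplied by $T/2$. The chain recurrent set of the limit map therefore consists of two hyperbolic fixed points.

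Chain recurrent sets are upper semicontinuous under perturbation [9], and a hyperbolic fixed point persists as an isolated invariant set. Every orbit of a nearby map hence converges to one of the two continued fixed points. Being isolated, these are equilibria of the flow. The saddle has a one-dimensional stable manifold, which has measure zero. The argument uses only $C^1$-closeness, so persistence follows as well. ∎

For the negative statements we use two further consequences of this convergence. Strict trapping regions of the averaged flow persist, and every steady state lies near a pole.

**Proof of Theorem 3.** Choose $I$ close to $[\frac23,1]$, so that $u<u_A$. By the monotonicity established after (9), each invariant side carries exactly one equilibrium of (12), attracting along that side. Since $\dot J=-J(4\pi-J)\mathcal D$, the interior equilibria are the zeros of $\mathcal D$ on $\mathcal C$. Positivity of $\mathcal D$ makes the upper equilibrium a sink and the lower one a saddle. The Lemma gives selection.

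Conversely, suppose that all equilibria are nondegenerate. By (13), each is a sink or a saddle. Doubling the rectangle along its invariant sides gives an annulus with inward flow, so the index theorem yields
$$
2(\#\text{sinks}-\#\text{saddles})_{\rm interior}+(\#\text{sinks}-\#\text{saddles})_{\rm sides}=0.
$$
There is thus at least one sink. If the upper equilibrium is the only sink, there are no interior equilibria and the condition of the theorem holds. Otherwise another sink has a trapping neighbourhood away from the upper pole. This neighbourhood persists and rules out selection of the co-rotating vortex. ∎

At a pole, $\partial_J(K+uW/2)=3z^2-1+u\,\partial_uz^2$. Fix $q<2$. By (9), this expression tends to $2$ at the lower pole as $\Delta\to\infty$, and to $-1$ at the upper pole as $\Delta\to0$. Thus the counter-rotating state is stable under rapid stirring, and the co-rotating state is unstable under slow stirring.

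**Proof of Theorem 1.** Put
$$
c=\frac{\Delta}{\sqrt{\Delta^2+4}},\qquad \sigma=\sqrt{1-c^2},\qquad P_2=\frac{3c^2-1}2,\qquad m=1-\frac J{2\pi}.
$$
At $u=0$ the level curves are circles about the axis $(-\sigma,0,c)$, on which $z=cm+\sigma\sqrt{1-m^2}\cos\vartheta$. Direct integration gives

$$
T=2\pi\sigma,\qquad M=\frac{\sigma^2}2+P_2m^2,\qquad K=2\pi P_2\,m(1-m^2),\qquad \iint_{\mathcal H>h} x\,dA=-\pi\sigma(1-m^2).\tag{14}
$$

At $b_*=1/\sqrt2$ we have $P_2=0$, so $K$ vanishes for every $J$.

Let $u_0=\min(q,3)/3$ and $\delta=b-b_*$. By hypothesis, $|\delta|\le u_0/10$. Along the segment $(b_*+s\delta,\,su_0)$, $0\le s\le1$, section S1 proves that
$$
\operatorname{Var}(z^2)\ge\tfrac1{25}\operatorname{Var}(z).\tag{15}
$$
Equation (10) and the Cauchy–Schwarz inequality then give
$$
\frac{dK}{ds}=3T\Big[\delta\operatorname{Cov}(z^2,z)+\frac{u_0}2\operatorname{Var}(z^2)\Big]\ge0.
$$
Hence $K\ge0$ at $(b,u_0)$. By (10) again, $K\ge0$ for all $u_0\le u<u_A$.

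On $\mathcal C$ we have $u_0\le q/3\le u\le q/2\le2$, while $b>0.6$ implies $u_A>2.2$. Therefore $\mathcal D\ge uW/[2J(4\pi-J)]$ on $\mathcal C$. This bound is positive in the interior. It remains positive at the poles, because $0<|z|<1$ there and $z^2$ varies linearly with displacement. Theorem 3 applies, and (4) is $u(3-z^2)=q$ combined with (9). ∎

**Proof of Theorem 2(a).** Here $q=\alpha p\to0$. With $\nu=-\rho\sigma$, Eqs. (11) and (14) give
$$
\dot m=(1-m^2)(2\nu+nP_2m),\qquad \dot n=n\big[2+2\nu m-n(3-\tfrac12\sigma^2-P_2m^2)\big].
$$
An interior equilibrium must have $n=4/(5+c^2)$ and $2P_2m=-\nu(5+c^2)$. The side equilibria have $m=\pm1$ and $n=2(1\pm\nu)/(3-c^2)$, with transverse growth rates
$$
-\frac{2\,[\,2P_2\pm\nu(5+c^2)\,]}{3-c^2}.
$$
Inequality (5) is equivalent to $2|P_2|<|\nu|(5+c^2)$. When it holds, there is no interior equilibrium, $m=\operatorname{sgn}\nu$ is a sink, and the other side carries a saddle. The Lemma applies. When it is strictly reversed, the side equilibria are both sinks ($P_2>0$) or both saddles ($P_2<0$). No steady state then attracts almost every orbit. ∎

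**Proof of Theorem 2(b).** At $b=b_*$ and $u=0$, we have $\sigma^2=\frac23$, $M=\frac13$ and
$$
W=\frac{2\pi\sigma}{18}(1-m^2)(1+7m^2).
$$
The population relaxes to $n=\frac34$, so $u=3\alpha p/8$ to leading order. Also $P_2=\sigma dp/\sqrt3+O(p^2)$, and (10) gives
$$K+\tfrac12uW=2\pi P_2m(1-m^2)+2uW+O(p^2).$$
Inserting these expressions and $\rho=ep$ in (11), we find in the original time

$$
\dot m=\frac{\sigma p^2}{32}(1-m^2)F(m),\qquad F(m)=7\alpha m^2+8\sqrt3\,d\,m+\alpha-64e.\tag{16}
$$

Section S2 shows that there are no other contributions at this order. It also shows that $F>0$ on $[-1,1]$ selects the upper pole, that $F<0$ selects the lower pole, and that a value of the opposite sign prevents the respective selection.

If $4\sqrt3|d|\le7\alpha$, the minimum of $F$ lies in $[-1,1]$, and it is positive exactly when $48d^2<7\alpha(\alpha-64e)$. If $4\sqrt3|d|>7\alpha$, this inequality fails and
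$$\min F(\pm1)<-6\alpha-64e<0.$$
This proves (6). By convexity, the maximum of $F$ is $8(\alpha+\sqrt3|d|-8e)$, which proves (7). ∎

**Generalised Gross-Pitaevskii theory.** Let $U=G(n_A^0+n_I^0)+i\hbar Rn_A^0/2$. Take $\mu,\omega=O(\varepsilon)$. To lowest order the reservoirs follow the pump, and the condensate depletes $n_A$ by $Rn_A^0|\Psi|^2/\Gamma_A$. The pump thus changes the complex potential by $U[\mu+\varepsilon\cos(2\theta-\omega t)]$.

The linear operator is complex symmetric, so projection onto the doublet is given by $\int\xi e^{\mp i\theta}(\cdot)\,d^2r$. In particular, $E'=\int U\xi^2d^2r$. The same integral determines the coupling between the two modes. After removing the carrier frequency,

$$
i\hbar\dot\psi_\pm=\mu E'\psi_\pm+\frac{\varepsilon E'}2e^{\mp i\omega t}\psi_\mp+g\,(|\psi_\pm|^2+2|\psi_\mp|^2)\psi_\pm+O\big(|\psi|(\varepsilon+|\psi|^2)^2\big).\tag{17}
$$

Section S3 justifies this expansion. Measure time in units of $2\hbar/(\varepsilon\operatorname{Re}E')$ and $|\psi_\pm|^2$ in units of $\varepsilon\operatorname{Re}E'/(2|\operatorname{Im}g|)$. Removing a common phase then gives (2) and (3).

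The linear modes of (2) in the rotating frame have energies $ip+\Lambda$, where $\Lambda^2=b^2+(1+i\eta)^2$. They satisfy $|a_-/a_+|^2=|\Lambda+b|/|\Lambda-b|$. For $\eta>0$, the root with $\operatorname{Im}\Lambda>0$ has $\operatorname{Re}\Lambda>0$. The faster-growing mode therefore counter-rotates.

## Supplementary Information

### S1. Proof of the variance inequality

We prove (15) for $0\le u\le1$ and $0.6<b<0.81$, a range containing the segment used above.

A level curve meets $y=0$ at two angles $\Theta=\chi\pm\beta$, with $0<\beta<\pi$. Put
$$z_0=\sin\chi\cos\beta,\qquad z_1=\cos\chi\sin\beta.$$
Equality of $\mathcal H$ at the two points gives $\sin\chi=(b+uz_0)\cos\chi$. Neither $\sin\chi$ nor $\cos\chi$ can vanish, so continuity from the upper pole gives $0<\chi<\pi/2$. Write $B=\tan\chi=b+uz_0$.

Along the curve, set $z=z_0+z_1\cos\vartheta$. Since $x=bz+uz^2/2-h$,
$$
x=x_0-\tfrac12uz_1^2\sin^2\vartheta,\qquad x_0=-\cos\chi\cos\beta+\sin\chi\sin\beta\cos\vartheta.
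$$
It follows that $y^2=z_1^2\sin^2\vartheta\;Q$, where
$$
Q=1+B^2+ux_0-\tfrac14u^2z_1^2\sin^2\vartheta.
$$
Because $dz/d\tau=y$, we have $d\tau=d\vartheta/\sqrt Q$.

We first show that $Q_{\max}\le5Q_{\min}$.

- If $\cos\beta\ge0$, then $B>0.6$ and $\sin\chi>\frac12$, so $Q$ is nondecreasing in $\cos\vartheta$. Hence $Q_{\min}\ge B^2$ and $Q_{\max}-Q_{\min}\le2B$. The ratio is at most $1+2/B<5$.
- If $\cos\beta<0$, then $Q_{\min}\ge\frac34+B^2-B\ge\frac12$, while $Q_{\max}-Q_{\min}\le2\sin\chi+\frac14\cos^2\chi\le2$. The ratio is again at most $5$.

For uniformly distributed $\vartheta$, the ratio of the variances of $z^2$ and $z$ is $4z_0^2+z_1^2/4$. This is at least $\frac19$ if $|z_0|\ge\frac16$. Otherwise $0.43<B<0.98$, so $\sin^2\chi>0.15$ and $\cos^2\chi>\frac12$, and the ratio is at least $\frac18$.

Finally, $T\operatorname{Var}f=\min_a\oint(f-a)^2Q^{-1/2}d\vartheta$ for any function $f$. Therefore
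$$
\frac{\operatorname{Var}(z^2)}{\operatorname{Var}(z)}\ge\frac19\sqrt{\frac{Q_{\min}}{Q_{\max}}}\ge\frac1{9\sqrt5}>\frac1{25}.\qquad∎
$$

### S2. Second-order averaging

Treat $(b,q,\rho)$ as independent of $p$. A smooth near-identity transformation [8] takes $X+pY$ to
$$
X+p\bar Y+p^2\bar Y_2+O(p^3).
$$
Here $\bar Y_2$ is, up to sign, half the average of $[Z,Y+\bar Y]$, and $Z$ is the zero-mean solution of $[X,Z]=Y-\bar Y$.

The reflection $y\mapsto-y$ reverses $X$ and preserves $Y$. Thus $Z$ and $\bar Y_2$ are odd under it. The $m$ and $n$ components of $\bar Y_2$ depend only on $(m,n)$, which are even. These components must therefore vanish.

At $(b,q,\rho)=(b_*,0,0)$, the spherical part of $\bar Y$ vanishes, because it is proportional to the gradient of the constant $\langle z^2\rangle=\frac13$. In the scaling of Theorem 2(b), it is consequently $O(p)$. The time-$\lfloor1/p\rfloor$ map then tends smoothly to a map that fixes $\mathbf S$ and contracts $n$ towards $\frac34$.

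A compact, attracting, normally hyperbolic invariant manifold persists under small perturbations, and each attracted orbit is asymptotic to an orbit on it [10]. We obtain an invariant sphere $n=\frac34+o(1)$ that attracts all of $S^2\times I$.

On this sphere the field is $X+p^2(Y_*+o(1))$ in $C^1$. The field $Y_*$ is rotation invariant, and its $m$ component is a positive multiple of $(1-m^2)F(m)$. The time-$\lfloor1/p^2\rfloor$ map converges in $C^1$ to the time-one map of $Y_*$.

If $F$ has one strict sign on $[-1,1]$, the chain recurrent set of this map consists of a hyperbolic source and sink at the poles. The perturbation argument of the Lemma then gives selection and its persistence. If $F(m_0)<0$ at an interior point, $\{m<m_0\}$ is a persistent trapping region that excludes the upper pole. The case $F(m_0)>0$ is symmetric. ∎

### S3. Proof of Theorem 4

We use the centre manifold theorem in the following form [11,12]. Consider a semilinear equation with smooth nonlinearity. Suppose its linear semigroup has a finite-dimensional centre space and decays exponentially on an invariant complement. Then it has a local centre manifold of any prescribed finite smoothness. A neighbourhood is continuously foliated by stable fibres, along which small solutions approach solutions on the manifold exponentially. The construction can be made to respect isometric symmetries.

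Remove the carrier frequency from (1). Adjoin $w=\varepsilon e^{-i\omega t}$, with $\dot w=-i\omega w$ and $\dot\mu=\dot\omega=0$. The system becomes autonomous and equivariant under global phase shifts and spatial rotations. Its nonlinearity is a bounded polynomial map, since $H^2(\mathbb R^2)$ is an algebra. The reservoir perturbations decay exponentially, so (A) supplies the required splitting. The centre variables are $(\psi_+,\psi_-,w,\mu,\omega)$.

On the centre manifold, the reservoirs equal the expressions used before (17), up to $O((\varepsilon+|\psi|^2)^2)$. The part of $\Psi$ outside the doublet is $O(|\psi|(\varepsilon+|\psi|^2))$. This proves (17).

For small $N=|\psi_+|^2+|\psi_-|^2$, the condition $\operatorname{Im}g<0$ gives $\dot N\le N(C_1\varepsilon-C_2N)$ with positive constants $C_1,C_2$. Small solutions therefore remain small and enter the region $N=O(\varepsilon)$.

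By rotational symmetry, the reduced equation is autonomous in the rotating frame. After rescaling, it differs from (2) by $O(\varepsilon)$ in $C^1$ on bounded sets. The origin remains repelling because $p>|\eta|$. The persistence proved in the Lemma and in S2 shows that the selected state has an open dense basin on the centre manifold. The stable foliation extends this basin to an open dense subset of a full neighbourhood.

The selected solution equals a constant times
$$
\sqrt\varepsilon\,\Big[\xi(r)\big(a_+e^{i(\theta-\omega t/2)}+a_-e^{-i(\theta-\omega t/2)}\big)+O(\varepsilon)\Big],
$$
up to a global phase. The error is uniform because $H^2\subset L^\infty$. Since $|a_+|\ne|a_-|$, the winding on any fixed circle with $\xi\ne0$ is $\operatorname{sgn}z$ for small $\varepsilon$. ∎
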